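\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}

\newcommand{\m}{\mathcal{M}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ltwo}{{\rm L}^2([0,1])}
\newcommand{\htwo}{{\rm H}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Monomial Spaces without Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agler and McCarthy characterized the limits of spans of monomials in $\ltwo$
as the invariant subspaces of the Hardy operator.
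We give a short proof that needs only linear algebra and elementary Fourier series.
\end{abstract}

\section{Introduction}

Given a subspace of $\ltwo$, how does one find monomials whose spans converge to it?
To make the question precise we use the terminology of Agler and McCarthy \cite{am}.
The admissible exponents form the half plane
\[
\s=\{s\in\mathbb{C} \mid \re s>-\tfrac12\},
\]
and a \emph{finite monomial space} is the span of finitely many functions $x^s$ with $s\in\s$.

\begin{defin}\label{deflim}
For closed subspaces $\m_n$ of a Hilbert space, the notation $\m_n\to\m$ means that
\[
f\in\m \quad\Longleftrightarrow\quad \dist(f,\m_n)\to0 .
\]
A \emph{monomial space} is a limit, in this sense, of finite monomial spaces.
\end{defin}

\subsection{The Characterization Theorem}

The Hardy operator
\[
Hf(x)=\frac1x\int_0^x f(t)\,dt
\]
is bounded on $\ltwo$ \cite{har}, and has each $x^s$ as an eigenvector, with eigenvalue
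$1/(1+s)$. The structure theory in \cite{am} rests on the following result, which is the
subject of this note.

\begin{thm}\label{thmmain}
Let $\m$ be a closed subspace of $\ltwo$. Then $H\m\subseteq\m$ if and only if $\m$ is a
monomial space.
\end{thm}

\subsection{Earlier Proofs}

Brown, Halmos and Shields \cite{bhs} showed that $1-H$ is unitarily equivalent to the backward
shift. For that operator the approximation theorem is classical; see Douglas, Shapiro and
Shields \cite[\S4.3]{dss}, who build on work of Tumarkin, and Nikolskii \cite[p.~37]{nik}.
One represents the subspace by an inner function using Beurling's theorem \cite{beu},
approximates this function by finite Blaschke products using the Carath\'eodory--Schur theorem,
separates any multiple zeros, and proves that the associated model spaces converge.
Agler and McCarthy gave a longer proof in \cite{amBT} that stays inside $\ltwo$. It uses the
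von Neumann--Wold decomposition, Quiggin's extension theorem, and an analysis of extremal
Pick matrices.

\subsection{The idea of the proof}

We do not represent $\m$ by an inner function, or by any single function. We only find a test
for membership in $\m$, of the form $A_nf\to0$, where the $A_n$ are contractive polynomials
in $1-H$. The powers of $1-H$ tend strongly to zero, so the operators
\[
B_n=A_n+2(1-H)^n
\]
give the same test. But those powers are also co-isometries, and this forces $\|B_nf\|$ to be
comparable to $\dist(f,\ker B_n)$. Hence $\ker B_n\to\m$. Finally, the kernel of a polynomial
in $H$ with simple zeros is a finite monomial space.

The closest earlier argument is that of Lin, Lu and Zu \cite{llz}. In spaces of Bergman type,
where $\|z^n\|\to0$, they make multiplication by a polynomial bounded below by adding
$z^n/\|z^n\|$, and separate the zeros by adding a small constant. They apply this to
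approximations of projected kernel functions, and combine the resulting sequences by a
selection lemma of Shimorin \cite[Lemma~1]{shi}. Our proof has the same outline, with plain
repetition in place of that lemma. Their lower bound depends on $\|z^n\|\to0$, and in the Hardy
space case, which is the one needed for Theorem~\ref{thmmain}, they quote \cite{dss}.
Our contribution is to treat this case directly. The generators can be taken bounded, Fej\'er
means preserve the bound, and the lower bound then comes from the triangle inequality.

Two further debts should be recorded. Lemma~\ref{lembdd} is a variant of the opening
computation in the Helson--Lowdenslager proof of Beurling's theorem \cite{hel}, and a high
power is also added to a bounded polynomial in Rudin's proof of Carath\'eodory's theorem
\cite[\S5.5]{rud}.

\section{The Transfer to Fourier Series}

Give the unit circle $\T$ normalized arc length measure, and let $\htwo$ be the closed span of
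$1,z,z^2,\ldots$ in ${\rm L}^2(\T)$. Write $P$ for the orthogonal projection onto $\htwo$, and
$S$ for multiplication by $z$ on $\htwo$. For bounded $g\in\htwo$, put
\[
T_{\bar g}f=P(\bar g f),\qquad f\in\htwo .
\]
Then $\|T_{\bar g}\|\le\|g\|_\infty$, and $T_{\bar p}=p(S)^*$ when $p$ is a polynomial.

We shall use two standard facts about Fourier series \cite[Chapter~I]{kat}. An integrable
function is determined by its Fourier coefficients. If $g\in\htwo$ is bounded, then its Fej\'er
means are polynomials in $z$ that are bounded by $\|g\|_\infty$ on $\T$ and converge to $g$ in
${\rm L}^2(\T)$.

The operator in the next lemma is the Sarason transform of \cite{am}. The lemma is known, and
we prove it to keep the note self-contained.

\begin{lem}\label{lemu}
There is a unitary $U:\ltwo\to\htwo$ with $U(1-H)=S^*U$, such that every eigenvector of $S^*$
is a multiple of $Ux^s$ for some $s\in\s$.
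\end{lem}

\begin{proof}
As $s$ runs through $\s$, the number $\lambda=s/(1+s)$ runs through the open unit disc $\D$. Put
\[
v_s=\frac1{1+s}\sum_{j=0}^\infty\lambda^jz^j .
\]
Summing a geometric series gives
\[
\ip{v_s}{v_t}=\frac1{(1+s)(1+\bar t)-s\bar t}=\frac1{1+s+\bar t}=\ip{x^s}{x^t}.
\]
The $x^s$ have dense span by the Weierstrass theorem. So do the $v_s$, since a power series
that vanishes on $\D$ has zero coefficients. Thus $x^s\mapsto v_s$ extends to a unitary $U$.
It intertwines $1-H$ and $S^*$, because $(1-H)x^s=\lambda x^s$ and $S^*v_s=\lambda v_s$.
Lastly, the coefficients of an eigenvector of $S^*$ form a square summable geometric
progression, so it is a multiple of some $v_s$.
\end{proof}

\section{Auxiliary results and the proof}

\subsection{Bounded Generators}

\begin{lem}\label{lembdd}
Let $\n$ be a closed subspace of $\htwo$ with $S\n\subseteq\n$, and let $j\ge0$. Then the
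orthogonal projection $g$ of $z^j$ onto $\n$ is a bounded function.
\end{lem}

\begin{proof}
Let $k>j$. Since $z^kg\in\n$,
\[
\int_\T z^k|g|^2=\ip{z^kg}{g}=\ip{z^kg}{z^j}=0 .
\]
By conjugation, the integral also vanishes for $k<-j$. So $|g|^2$ is a trigonometric polynomial.
\end{proof}

\subsection{Kernels of Polynomials}

\begin{lem}\label{lemker}
Let $p$ be a nonconstant polynomial with simple zeros such that $1\le|p|\le3$ on $\T$, and let
$\K=\ker T_{\bar p}$. Then $U^*\K$ is a finite monomial space, and
\[
\dist(f,\K)\ \le\ \|T_{\bar p}f\|\ \le\ 3\dist(f,\K),\qquad f\in\htwo .
\]
\end{lem}

\begin{proof}
If $a_1,\ldots,a_d$ are the zeros of $p$, then $T_{\bar p}$ is a nonzero multiple of
$\prod_i(S^*-\bar a_i)$. As the $a_i$ are distinct, $\K$ is the sum of the spaces
$\ker(S^*-\bar a_i)$, and the first assertion follows from Lemma~\ref{lemu}.
Since $\K=(p\htwo)^\perp$, we have
\[
\dist(f,\K)=\sup_{h}\frac{|\ip{f}{ph}|}{\|ph\|},
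\qquad\text{while}\qquad
\|T_{\bar p}f\|=\sup_{h}\frac{|\ip{f}{ph}|}{\|h\|},
\]
where $h$ ranges over the nonzero elements of $\htwo$. Now use $\|h\|\le\|ph\|\le3\|h\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

\begin{proof}
Suppose $\m_n\to\m$, where the $\m_n$ are finite monomial spaces. Each $\m_n$ is invariant for
$H$, so $\dist(Hf,\m_n)\le\|H\|\dist(f,\m_n)$. Therefore $H\m\subseteq\m$.

Conversely, suppose $H\m\subseteq\m$. By Lemma~\ref{lemu}, the space $\n=(U\m)^\perp$ is
invariant for $S$. The projections of $1,z,z^2,\ldots$ onto $\n$ have dense span in $\n$, and
they are bounded by Lemma~\ref{lembdd}. Multiply each by a positive constant to make its
supremum norm less than $1$, and list the results in a sequence $g_1,g_2,\ldots$ in which each
occurs infinitely often. We claim that, for $f\in\htwo$,
\begin{equation}\label{eqtest}
f\in U\m\quad\Longleftrightarrow\quad \|T_{\bar g_n}f\|\to0 .
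\end{equation}
Indeed, the coefficients of $T_{\bar g_n}f$ are the numbers $\ip{f}{z^kg_n}$, $k\ge0$.
If $f\perp\n$, all of them vanish. Otherwise $\ip{f}{g_n}$ takes one and the same nonzero value
for infinitely many $n$.

Using Fej\'er means, choose polynomials $q_n$ with
\begin{equation}\label{eqq}
\|q_n\|_\infty<1\qquad\text{and}\qquad\|q_n-g_n\|<\frac1n ,
\end{equation}
and put
\[
p_n=q_n+2z^n .
\]
Then $1\le|p_n|\le3$ on $\T$. The coefficient of $z^n$ in $p_n$ is not zero, so $p_n$ is
nonconstant and has only finitely many critical values. After adding to $q_n$ a suitable
constant, small enough to preserve \eqref{eqq}, we may therefore assume that $p_n$ has
simple zeros.

The operators $T_{\bar p_n}-T_{\bar g_n}$ have norm at most $4$, and for a polynomial $f$,
\[
\|T_{\bar p_n}f-T_{\bar g_n}f\|\ \le\ \|q_n-g_n\|\,\|f\|_\infty+2\|S^{*n}f\|\ \to\ 0 .
\]
So they tend to zero strongly on all of $\htwo$. Combining this with \eqref{eqtest} and
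Lemma~\ref{lemker}, we obtain
\[
f\in U\m
\quad\Longleftrightarrow\quad \|T_{\bar p_n}f\|\to0
\quad\Longleftrightarrow\quad \dist(f,\ker T_{\bar p_n})\to0 .
\]
Thus the finite monomial spaces $\m_n=U^*\ker T_{\bar p_n}$ tend to $\m$.
\end{proof}

\begin{rem}
The proof answers our opening question explicitly:
\[
\m_n=\operatorname{span}\{\,x^{\bar a/(1-\bar a)} \mid a\in\D,\ q_n(a)+2a^n=0\,\}.
\]
By Rouch\'e's theorem there are exactly $n$ exponents. The cases $\m=\{0\}$ and $\m=\ltwo$ need
no separate treatment, and logarithmic terms $x^s(\log x)^k$ never arise.
\end{rem}

\begin{rem}
Definition~\ref{deflim} is the notion of convergence with which the theorem is stated in
\cite{am} and \cite{amBT}. For the spaces that come from Blaschke approximation, the orthogonal
projections also converge strongly. That property is not part of Theorem~\ref{thmmain}, and we
do not claim it for the spaces constructed here.
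\end{rem}

\end{document}
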